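\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remarque}[theo]{Remark}
\newtheorem{question}[theo]{Question}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A square root barrier for CSS codes of weight four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every CSS code whose checks involve at most four qubits
satisfies $d_Xd_Z=O(n)$, hence $d=O(\sqrt n)$, as well as
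$kd^2=O\big(n\log^2(2k)\big)$. Nothing is assumed about the geometry of the
code or the number of checks acting on a qubit. Since asymptotically good
codes exist with checks of weight five, four is exactly the largest weight for
which the square root barrier holds.
\end{abstract}

\section*{Introduction}

A quantum code is operated by measuring its checks again and again, and each
measurement is easier when it involves few qubits. In the construction of
Calderbank, Shor and Steane (\cite{CS},\cite{St}), the checks are the rows of
two $\F$--matrices with $\mathbf H_X\mathbf H_Z^t=0$. One therefore looks for
such matrices with light rows, and with dimension $k$ and minimum distance $d$
as large as possible compared to the length $n$. Kitaev's toric codes
(\cite{Ki}) have rows of weight four and parameters
$\llbracket 2m^2;2;m\rrbracket$.

For two decades, no family with rows of bounded weight improved on the exponent
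$1/2$ of this example (see \cite{FML},\cite{TZ}). Audoux met the same exponent
with codes built from Khovanov homology (\cite{Au}). He stressed the question of
whether this barrier is a consequence of sparseness alone or of the additional
structure carried by the known examples. In general the second answer is
correct. The barrier was broken in \cite{HHO}, and families with $k$ and $d$
linear in $n$ were found in \cite{PK} and \cite{LZ}. Hastings' weight reduction
(\cite{Ha}) brings their rows down to weight five.

Upper bounds, on the other hand, have mostly rested on a geometric hypothesis.
They are known for codes which are local in the plane (\cite{BPT}) and for
surface codes, which satisfy $d^2=O(n)$ by Fetaya (\cite{Fe}) and
$kd^2=O(n\log^2k)$ by Delfosse (\cite{De}). The closest work to ours is that of
Wang, Liu, Li, Kubica and Gu (\cite{WLLKG}). They show that weight three allows
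no useful distance, and they obtain tight trade-offs between $k$ and $d$ for
broad families of CSS codes of weight four. To our knowledge, it remained open
whether an arbitrary CSS code of weight four could break the barrier.

We show here that it cannot. Every such code satisfies
\[
d_Xd_Z\leq Cn\qquad\text{and}\qquad kd^2\leq Cn\log^2(2k),
\]
where $d_X$ and $d_Z$ are its two distances and $C$ is an absolute constant
(Theorem \ref{th:main}). At this weight, the structure of the classical
examples is essentially forced. Call a qubit singular if it lies in three
checks of the same type, which never happens on a surface. We prove that a
bounded number of rounds of local simplifications confines the singular qubits
to clusters of bounded size. The main tool is a linear-algebraic substitute for
the Gauss--Bonnet formula, which needs no underlying space.

No background in topology is needed. The first part fixes the vocabulary. The
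second part introduces six moves which simplify a code without increasing the
weight of its checks. The third part shows that singular qubits are rare
wherever no move applies. The fourth part deduces the bounds on the parameters,
using classical ideas from systolic geometry. Two case analyses are postponed
to an appendix.

\section{Codes of weight four}

\subsection{From chain complexes to presentations}

Let $Q$ be a set of $n$ qubits. We identify vectors of $\F^Q$ with subsets of
$Q$. The weight is then the cardinality, the sum is the symmetric difference,
and two sets are orthogonal when they meet evenly.

A \emph{CSS code} is a pair of orthogonal subspaces of $\F^Q$, whose elements
are the \emph{$X$--stabilizers} and the \emph{$Z$--stabilizers}. An
\emph{$X$--cycle} is a set orthogonal to all $Z$--stabilizers. It is
\emph{trivial} if it is an $X$--stabilizer, and $d_X$ is the least weight of a
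non trivial one. Every definition and statement of this paper has a mirror
image, obtained by exchanging $X$ and $Z$, which we use without notice. The
dimension $k$ is that of the space of $X$--cycles modulo trivial ones, and
$d=\min(d_X,d_Z)$. We always assume $k\geq1$. In the language of
\cite[\S1]{Au}, we are looking at the cycles and cocycles in the middle of a
based chain complex of length 3.

A code \emph{has weight four} if both subspaces are spanned by sets of weight
at most $4$.

\begin{defi}
A \emph{presentation} consists of a basis of each of the two subspaces, whose
elements are called \emph{checks}, such that every check has weight at most $4$
and every qubit lies in a check of each type. An $X$--check and a $Z$--check
are \emph{adjacent} if they meet. A qubit is \emph{singular} if it lies in
three checks of the same type.
\end{defi}

Distances between qubits or checks are measured in the Tanner graph, which
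joins each check to its qubits. Adjacent checks share at least two qubits, so
\emph{a check adjacent to five others contains a singular qubit}.

\subsection{Operations on codes}

We need two standard operations, a controlled-not gate and a one-qubit
measurement.

Given qubits $q\neq a$, the \emph{shift} $(q,a)$ adds $\{a\}$ to every
$Z$--cycle containing $q$ and adds $\{q\}$ to every $X$--cycle containing $a$.
It preserves orthogonality. Its \emph{support} is $\{q,a\}$.

Given a $Z$--stabilizer $E$ and $q\in E$, the \emph{removal} of $q$ by $E$
yields a code on $Q\setminus\{q\}$. Its $Z$--stabilizers are the former ones
which avoid $q$, and its $X$--stabilizers are the former ones with $q$ erased.
The \emph{support} is $E$.

\begin{lemme}\label{lem:lift}
Both operations preserve $k$. Every non trivial cycle of the new code lifts to
a non trivial cycle of the same type of the old code. The two agree outside the
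support, and agree everywhere if the new cycle misses the support.
\end{lemme}
\begin{proof}
A shift is an involution. For a removal, the new $Z$--cycles are the old ones
avoiding $q$, with the same trivial ones. Erasing $q$ is a bijection on
$X$--cycles and on $X$--stabilizers. Its inverse adds $q$ to the sets meeting
$E$ oddly.
\end{proof}

Suppose that $d\geq2$ and that spanning families of weight at most $4$ are
given. If $q$ lies in no $Z$--stabilizer, then $\{q\}$ is an $X$--stabilizer,
and removing $q$ by it does not lower the distances. After removing all such
qubits, for both types, and discarding redundant generators, we get a
presentation. We call this \emph{tidying}.

\subsection{Sparseness}

\begin{prop}\label{prop:sparse}
After tidying, a code of weight four with $d\geq4$ has a presentation in which
every qubit lies in at most $\Delta_0:=4!\,3^4$ checks of each type.
\end{prop}
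\begin{proof}
Take a presentation of least total weight, and suppose that more than
$\Delta_0$ $X$--checks contain $q$. By the sunflower lemma (\cite{ER}), four of
them, $S_1,\dots,S_4$, have all their pairwise intersections equal to the same
set $K\ni q$. A $Z$--check meeting $K$ oddly would also meet the four disjoint
sets $S_j\setminus K$, which is impossible. So $K$ is an $X$--cycle of weight
at most $3$, hence a stabilizer. We may assume $S_1\neq K$. Then one of $K$ and
$S_1\setminus K$ can replace $S_1$ in the basis, and the total weight drops.
\end{proof}

\section{Moves}\label{sec:moves}

In this section and the next one, we assume $d\geq5$. A \emph{cell} is a non
empty cycle of weight at most $4$. Checks are cells, and cells are stabilizers.
In particular, \emph{an $X$--cell and a $Z$--cell always meet evenly}.

\subsection{Definition}

We write $q\preceq a$ if $q\neq a$ and every $Z$--check containing $q$ contains
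$a$. When a qubit $a$ lies in at most one $Z$--check, \emph{deleting} $a$ means
discarding this check, if any, and erasing $a$ from the $X$--checks. It is the
removal of $a$ by this check, or by the $X$--stabilizer $\{a\}$.

\begin{defi}
The \emph{moves} are the following ones and their mirror images. The qubit $q$
is the \emph{site} of the move.
\begin{enumerate}[label=M\arabic*.,ref=M\arabic*]
\item\label{M1} If $q$ lies in only one $Z$--check, delete $q$.
\item\label{M2} If $q\preceq a$ and at most one $Z$--check contains $a$ but not
$q$, shift $(q,a)$ and delete $a$.
\item\label{M3} If $q\preceq a$ and every $X$--check containing $a$ contains
$q$, shift $(q,a)$.
\item\label{M4} Suppose that $q\preceq a$, that $\{q,a,b\}$ is an $X$--cell of
weight $3$, and that every $X$--check containing $a$ contains $q$ or $b$. Shift
$(q,a)$. The cell becomes $\{a,b\}$. Shift $(b,a)$ and delete $a$.
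\item\label{M5} Suppose that $q\preceq a$, that exactly two $Z$--checks $Y,Y'$
contain $a$ but not $q$, and that $|Y\cap Y'|=2$. Suppose also that there is an
$X$--cell $\{q,a,u,u'\}$ with $u\in Y\setminus Y'$ and $u'\in Y'\setminus Y$,
and that some $X$--check $T\ni a$ of weight $4$ is adjacent to at least five
checks. Shift $(q,a)$, replace $Y'$ by $Y+Y'$ and delete $a$. The cell becomes
$\{u,u'\}$. Shift $(u,u')$ and delete $u'$.
\item\label{M6} Suppose that $V=\{a,b,c,e\}$ is a $Z$--check of weight $4$
avoiding $q$, that $\{q,a,b\}$ is a $Z$--cell, and that every $Z$--check
containing $q$ meets $V$. To each $Z$--check containing $q$, add one of
$\{q,a,b\}$ and $\{q,c,e\}$ with which it shares a second qubit. Erase $q$ from
the $X$--checks.
\end{enumerate}
\end{defi}

Move \ref{M6} is the removal of $q$ by $\{q,a,b\}$. Hence every move is a
sequence of shifts and removals whose supports cover at most six qubits. It
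reads and modifies only checks within distance $5$ of its site. Each new check
comes from an old one, its \emph{parent}. The only exception is the check
coming from $Y+Y'$ in \ref{M5}, which has the two parents $Y$ and $Y'$ and ends
with weight $|Y|+|Y'|-5$.

\begin{lemme}\label{lem:mono}
In a move, no check gets heavier, and some check gets lighter or is discarded.
Adjacent checks have adjacent parents.
\end{lemme}
\begin{proof}
Every shift $(q,a)$ is performed when $q\preceq a$. It therefore erases $a$
from the $Z$--checks through $q$. An $X$--check which gains $q$ contains $a$,
so it already met all these $Z$--checks. This gain is compensated when $a$ is
deleted. In \ref{M3} there is no gain, and in \ref{M4} a check gains at most
one of $q$ and $b$. In \ref{M5}, a check meeting $Y+Y'$ meets $Y$ or $Y'$.

In \ref{M6}, consider a $Z$--check containing, say, $q$ and $a$, to which
$\{q,a,b\}$ is added. It gets lighter and gains at most $b$. Every $X$--check
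through $b$ contains $q$ or $a$, so it was already adjacent to it.
\end{proof}

\subsection{Reduced qubits}

\begin{defi}
A qubit $q$ is \emph{reduced} if:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} it lies in at least two checks of each type;
\item\label{R2} it lies in no cell of weight $2$;
\item\label{R3} whenever a cell contains $q$ and another qubit $a$, some cell
of the opposite type contains $q$ but not $a$.
\end{enumerate}
\end{defi}

A presentation has no cell of weight $1$. So, where \ref{R2} holds, two
distinct cells of the same type share at most two qubits, and a cell contains
no smaller cell of its type. The qubits of such a cell are then connected to
one another by checks of the opposite type, and its diameter is at most $6$.

The next proposition is the reason for our choice of moves. It is proved in the
appendix.

\begin{prop}\label{prop:reduced}
Suppose that no move has its site within distance $20$ of $q$.
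\begin{enumerate}
\item The qubit $q$ is reduced.
\item If two $X$--checks, one of which contains $q$, are both adjacent to the
same three $Z$--checks, then one of these five checks contains a singular
qubit.
\end{enumerate}
\end{prop}

\subsection{Weight considerations}

A \emph{round} consists in choosing a maximal family of moves whose sites are
pairwise at distance greater than $20$, performing them, and tidying. These
moves do not interfere with one another. By Lemma \ref{lem:lift}, a round
preserves $k$ and divides each of $d_X$ and $d_Z$ by at most $6$.

We start from a presentation $\PP_0$ given by Prop.~\ref{prop:sparse}. If
$d\geq5\cdot6^\tau$, then $\tau$ successive rounds produce presentations
$\PP_1,\dots,\PP_\tau$. By iterating the parent relation, a check of $\PP_{t'}$
has a non empty set of \emph{ancestors} in $\PP_t$ for every $t\leq t'$.
Distinct checks have disjoint sets of ancestors, and adjacent checks have
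adjacent ancestors. From now on, constants hidden in $O(\,\cdot\,)$ are
absolute. In particular they do not depend on $\tau$.

\begin{prop}\label{prop:rounds}
Let $t\leq t'\leq\tau$.
\begin{enumerate}
\item Every qubit of $\PP_t$ lies in at most $16\Delta_0$ checks of each type.
\item If two checks of $\PP_{t'}$ are at distance $r$, then their ancestors in
$\PP_t$ are at distance $O(r+1)$.
\item If a check of $\PP_{t'}$ has several ancestors in $\PP_t$, then these are
at distance $O(1)$ from a singular qubit of $\PP_t$.
\end{enumerate}
\end{prop}
\begin{proof}
Only checks of weight $3$ or $4$ are merged in \ref{M5}. The result has weight
$3$ if both have weight $4$, and weight at most $2$ otherwise. So a check of
weight $4$ has a single ancestor, a check of weight $3$ has at most two, and
any check has at most four. In particular, the check $T$ of \ref{M5} has a
single ancestor, which is adjacent to an ancestor of $Y$ and to an ancestor of
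$Y'$. It follows that any two ancestors of a check are joined by a chain of at
most six adjacencies.

Two checks sharing a qubit are joined by at most two adjacencies, and 2
follows. A check of $\PP_0$ is adjacent to at most $4\Delta_0$ others, so a
check of $\PP_t$ is adjacent to at most $16\Delta_0$ others. This gives 1, as
every qubit lies in a check of each type. Finally, the ancestor of $T$ is
adjacent to at least five checks, so it contains a singular qubit. This gives
3.
\end{proof}

\section{Singular qubits}\label{sec:singular}

In this section we fix one of the presentations $\PP_t$ and prove the following
statement.

\begin{prop}\label{prop:few}
For every $\lambda\geq1$ there is a number $r_0$, depending only on $\lambda$,
with the following property. If all qubits within distance $r_0$ of a qubit $o$
are reduced, then, for some $r\in[\lambda,r_0]$, fewer than $r/\lambda$
singular qubits lie within distance $r$ of $o$.
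\end{prop}

\subsection{Layers}

Let $K$ be a non empty set of qubits. A \emph{step} goes from a qubit to
another qubit of the same cell. For $i\geq0$, the \emph{layer} $L_i$ is the set
of qubits which are reached from $K$ in $i$ steps and no fewer, and
$U_i:=L_0\cup\dots\cup L_i$. In all the lemmas of this section, the qubits of
the layers involved are assumed to be reduced. Each of them then lies in $O(1)$
cells.

A cell $E$ has \emph{level} $i\geq1$ if it meets both $L_{i-1}$ and $L_i$. It
is then the union of its \emph{lower part} $E^-\subset L_{i-1}$ and its
\emph{upper part} $E^+\subset L_i$. Let $\XX_i,\ZZ_i\subset\F^{L_i}$ be spanned
by the upper parts of the $X$--cells and of the $Z$--cells of level $i$. We
denote by $f_i$ the rank of the scalar product $\XX_i\times\ZZ_i\to\F$, and set
\[
m_i:=\dim\XX_i+\dim\ZZ_i,\qquad \e_i:=m_i-|L_i|.
\]
Finally, $w_i$ is the least total weight of two families of upper parts of
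level $i$, one of each type, spanning $\XX_i$ and $\ZZ_i$.

\begin{lemme}\label{lem:rank}
For every $i\geq1$:
\begin{enumerate}
\item $f_{i+1}\leq f_i-\e_i$;
\item $|L_i|=O(f_i)$;
\item $U_{i-1}$ contains at most $4m_i-4f_i-w_i$ singular qubits.
\end{enumerate}
\end{lemme}
\begin{proof}
Two cells of the same level and of opposite types are orthogonal, so their
lower parts have the same scalar product as their upper parts.

1. The lower parts of the $X$--cells of level $i+1$ lie in $\ZZ_i^\perp$, and
those of the $Z$--cells lie in $\XX_i^\perp$. The rank of the scalar product on
$\ZZ_i^\perp\times\XX_i^\perp$ is
\[
\dim\ZZ_i^\perp-\dim(\ZZ_i^\perp\cap\XX_i)
=(|L_i|-\dim\ZZ_i)-(\dim\XX_i-f_i).
\]

2. If $E$ has level $i$, then $E^+$ is not a cycle of the type of $E$. Some
check of the opposite type meets $E^+$ oddly, hence also $E^-$, so it has level
$i$. The matrix of scalar products between upper parts of $X$--cells and of
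$Z$--cells of level $i$ therefore has no zero row or column. Its rows and
columns have weight $O(1)$, so there are $O(f_i)$ of them. These cells cover
$L_i$.

3. Take the checks which meet $U_{i-1}$. Add cells of level $i$ to them, one at
a time, each enlarging the span of the upper parts, until $\XX_i$ and $\ZZ_i$
are spanned. We get a family $\mathcal F$ of cells inside $U_i$, independent in
each type. Let $W_X$ and $W_Z$ be the spaces of their combinations which avoid
$L_i$, so that $|\mathcal F|=m_i+\dim W_X+\dim W_Z$.

The space $W_Z$ is orthogonal to the lower parts of the $X$--cells of level
$i$. Hence $W_Z$ and the lower parts of the $Z$--cells of level $i$ span a
subspace of $\F^{U_{i-1}}$ of dimension at least $\dim W_Z+f_i$. This subspace
is orthogonal to $W_X$. So $|\mathcal F|\leq m_i+|U_{i-1}|-f_i$.

By \ref{R1}, a qubit of $U_{i-1}$ lies in at least four members of
$\mathcal F$, and in at least five if it is singular. If $\sigma$ is the number
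of singular ones, counting incidences gives
$4|U_{i-1}|+\sigma+w_i\leq4|\mathcal F|$.
\end{proof}

\subsection{Corners}

\begin{defi}
For $i\geq1$, a qubit $q\in L_i$ is a \emph{$Z$--corner} if it lies in no
$X$--cell of level $i$. A \emph{flank} of $q$, also called a $Z$--flank, is
another qubit of $L_i$ lying in exactly the same $Z$--cells of level $i$ as
$q$. We denote by $h_i$ the number of $Z$--flanks plus the number of
$X$--flanks in $L_i$.
\end{defi}

Around a qubit of a large toric code, each layer has four corners, and each
corner has two flanks. Flanks play the role of the total curvature of a layer.
We show that their number cannot increase.

\begin{lemme}\label{lem:corner}
Let $i\geq1$.
\begin{enumerate}[label=(\alph*)]
\item If $i\geq2$ and a $Z$--cell of level $i$ has lower part $\{v\}$, then $v$
is a $Z$--corner.
\item A cell $V$ of level $i$ containing a $Z$--corner $q\in L_i$ has the form
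$V^-=\{v\}$, $V^+=\{q,s,\bar s\}$. Every $X$--cell through $q$ contains exactly
one of $s,\bar s$, and both cases occur. The same holds for the $X$--cells
through $v$. In particular, $s$ and $\bar s$ are not corners.
\item If moreover $s$ is a flank of $q$, then every $X$--cell $F\supset\{v,s\}$
has $|F^+|\geq2$.
\item If $i\geq2$ and an $X$--cell $F$ of level $i$ contains a $Z$--corner
$v\in L_{i-1}$, then either $|F^-|=3$, or $F^-$ consists of $v$ and a flank of
$v$.
\end{enumerate}
\end{lemme}
\begin{proof}
(a) An $X$--cell of level $i-1$ through $v$ would meet the given cell only once.

(b) The cell $V$ has type $Z$. An $X$--cell through $q$ avoids $L_{i-1}$, so it
contains a second qubit of $V^+$. By \ref{R3}, this qubit is not always the
same. So $|V^+|=3$, and the claim about $q$ follows. An $X$--cell through $v$
avoids $q$, so it contains exactly one of $s,\bar s$, and both cases occur by
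\ref{R3}.

(c) By (b), some $X$--cell contains $s$ and $q$. By \ref{R3}, some $Z$--cell
contains $s$ but not $q$. It cannot have level $i$, so it avoids $L_{i-1}$. Its
second common qubit with $F$ is therefore in $F^+$.

(d) The set $F^-$ meets evenly every $Z$--cell of level $i-1$, and $v$ lies in
such a cell.
\end{proof}

\begin{lemme}\label{lem:flank}
For every $i\geq2$, $h_i\leq h_{i-1}$.
\end{lemme}
\begin{proof}
We refer to the four parts of Lemma \ref{lem:corner}. For a $Z$--corner
$v\in L_{i-1}$, let $D$ be the set of $Z$--flanks of $L_i$ which lie in a
$Z$--cell with lower part $\{v\}$. By (a) and (b), every $Z$--flank of $L_i$ is
in such a set. It is thus sufficient to show that $v$ has at least $|D|$
flanks.

Let $s\in D$. By (b), (c) and (d), there is an $X$--cell $F=\{v,u,s,p\}$, where
$u$ is a flank of $v$ and $p\in L_i$. We claim that $p$ is not a $Z$--flank. By
\ref{R3}, some $Z$--cell $A$ contains $u$ but not $v$. It contains one of $s,p$,
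so it has level $i$. Since $u$ is not a corner, (a) gives $|A^-|\geq2$. By (b),
$A^+$ contains no corner, hence no $Z$--flank. So $s\notin A$ and $p\in A$,
which proves the claim.

If distinct elements of $D$ give distinct flanks $u$, we are done. Otherwise
there are two such cells $F=\{v,u,s,p\}$ and $F'=\{v,u,s',p'\}$ with $s\neq s'$.
They are distinct because $s'\neq p$, so $\{s,p\}$ and $\{s',p'\}$ are disjoint.
Consider a $Z$--cell with lower part $\{v\}$ whose upper part contains a
corner. It meets $F$ and $F'$ evenly, so one of its two other upper qubits is
in $\{s,p\}$ and the other is in $\{s',p'\}$. Hence $D=\{s,s'\}$.

By \ref{R3}, some $X$--cell $G$ contains $v$ but not $u$. If it contains $s$ or
$s'$, then $|G^+|\geq2$ by (c). If not, (b) applied to a $Z$--cell through $v$
and $s$ gives $p'\in G$, and likewise $p\in G$, so again $|G^+|\geq2$. By (d),
$G$ contains a second flank of $v$.
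\end{proof}

\begin{lemme}\label{lem:blunt}
Let $i\geq2$ and let $V$ be a $Z$--cell of level $i$ with $V^-=\{v\}$, where $v$
has no flank. Then two qubits of $V^+$ are, each on its own, upper parts of
$X$--cells of level $i$. No other $Z$--cell has lower part $\{v\}$, and a
corner in $V^+$ has no flank.
\end{lemme}
\begin{proof}
An $X$--cell through $v$ meets $V^+$, so by Lemma \ref{lem:corner}(d) its upper
part is a single qubit of $V^+$. By \ref{R3}, two different qubits occur in
this way. They belong to every $Z$--cell with lower part $\{v\}$, and two
distinct $Z$--cells cannot share three qubits. The last claim follows from
Lemma \ref{lem:corner}(b) and (c).
\end{proof}

\subsection{Structure of a layer}

We fix $i\geq2$. In this subsection, an $X$--part is the upper part of an
$X$--cell of level $i$. We distinguish the following subsets of $L_i$.
\begin{itemize}
\item[-] $\EE$ is the union of the upper parts of the cells of level $i$ whose
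lower part is a single corner having a flank. So $|\EE|=O(h_{i-1})$.
\item[-] $N_X$ is the set of qubits $s$ such that $\{s\}$ is an $X$--part, and
$N:=N_X\cup N_Z$. It contains no corner.
\item[-] $P_Z$ is the set of $Z$--corners outside $\EE$, and $P:=P_X\cup P_Z$.
\item[-] $M:=L_i\setminus(\EE\cup N\cup P)$. It contains no corner.
\end{itemize}
By Lemma \ref{lem:blunt}, a part of weight $3$ is contained in $\EE$ or has two
qubits in $N$. Moreover, a corner $q\in P_Z$ has no flank, and every part
through $q$ consists of $q$ and two qubits of $N_X$. We choose one such part
$V_q^+$ and regard $q$ as an edge between these two qubits. This defines a
graph $G_Z$ with vertex set $N_X$ and edge set $P_Z$. The graph $G_X$ is its
mirror image.

A part of weight $2$ is \emph{bare} if it is contained in $M$ and meets no
other part of its type. Let $M_0$ be the set of qubits lying in a bare part of
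each type. Let $G_0$ be the graph with vertex set $M_0$ whose edges are the
bare $X$--parts and the bare $Z$--parts contained in $M_0$.

\begin{lemme}\label{lem:layer}
We have $\e_i\geq-|\EE|$. Moreover, with $\beta:=\e_i+2|\EE|$, the sets $\EE$,
$M\setminus M_0$ and $N_X\cap N_Z$ have size $O(\beta)$, and the graphs $G_X$,
$G_Z$ and $G_0$ have $O(\beta)$ vertices of degree at most $1$.
\end{lemme}
\begin{proof}
The traces of the $X$--parts on $M$ have weight at most $2$ and cover $M$. On a
connected component with $j$ qubits, they have rank $j$ if one of them has
weight $1$, and rank $j-1$ otherwise. This rank is $j/2$ for a bare part and at
least $2j/3$ in the other cases. So the restrictions of $\XX_i$ and $\ZZ_i$ to
$M$ have total dimension at least $|M|+|M\setminus M_0|/6$.

Let $\Lambda$ be the set of qubits of $N_X$ lying in an element of
$\ZZ_i\cap\F^N$ of weight at most $4$, together with its mirror image. It
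contains $N_X\cap N_Z$. We have
$\dim(\ZZ_i\cap\F^N)\geq|N_Z|+|\Lambda\setminus N_Z|/4$, so the dimensions of
$\XX_i\cap\F^N$ and $\ZZ_i\cap\F^N$ add up to at least $|N|+|\Lambda|/4$. The
parts $V_q^+$ are independent modulo $\F^N$ and vanish on $M$. Altogether,
\[
m_i\geq|M|+|N|+|P|+\tfrac16|M\setminus M_0|+\tfrac14|\Lambda|,
\]
and therefore $\e_i+|\EE|\geq\frac16|M\setminus M_0|+\frac14|\Lambda|$.

It remains to show that a vertex $s$ of degree at most $1$ is in $\Lambda$ or
shares a part with a qubit of $\EE\cup(M\setminus M_0)$. This is clear for
$G_0$. Let $s$ be a vertex of $G_Z$. Suppose first that it has an incident edge
$q$, and that some part $B\ni q$ avoids $s$. Then $B+V_q^+$ shows that
$s\in\Lambda$.

Otherwise some $Z$--part $B\ni s$ contains no edge incident to $s$, because $s$
is not a corner and the elements of $P_Z$ have no flank. This part avoids
$M_0$. If it also avoids $\EE\cup M$, then either $B\subset N$, or $B$ contains
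a corner $q'\in P_Z$ and $s\in B+V_{q'}^+\subset N$. In both cases
$s\in\Lambda$.
\end{proof}

\begin{lemme}\label{lem:forest}
If $G_X$, $G_Z$ and $G_0$ are forests, then $U_{i-1}$ contains $O(\beta)$
singular qubits.
\end{lemme}
\begin{proof}
By Lemma \ref{lem:layer}, these forests have $O(\beta)$ components, so
$|N|=|P|+O(\beta)$. Set $\ell:=2|P|+|M_0|$. Then $|L_i|=\ell+O(\beta)$ and
$m_i=\ell+O(\beta)$.

The scalar products between the $X$--parts $\{s\}$, $s\in N_X$, and the
$Z$--parts $V_q^+$, $q\in P_Z$, form the incidence matrix of the forest $G_Z$.
It has rank $|P_Z|$. The mirror block has rank $|P_X|$. A component of $G_0$
with $j$ vertices is a path whose edges alternate between the two types, and it
gives a block of rank $\lfloor(j-1)/2\rfloor$. Different blocks involve
disjoint sets of qubits, except for those of $N_X\cap N_Z$. So
$f_i\geq\ell/2-O(\beta)$.

Families of parts spanning $\XX_i$ and $\ZZ_i$ contain a part of weight $3$ for
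each corner of $P$. In addition to these, they cover each qubit of $M_0$ in
both types, each qubit of $N_X\setminus N_Z$ in type $X$, and each qubit of
$N_Z\setminus N_X$ in type $Z$. So
$w_i\geq3|P|+2|M_0|+|N|-O(\beta)\geq2\ell-O(\beta)$.

The bound of Lemma \ref{lem:rank}(3) is therefore at most
$4\ell-2\ell-2\ell+O(\beta)$.
\end{proof}

A circuit in one of the graphs behaves like a section of a cylinder.

\begin{lemme}\label{lem:ring}
If one of $G_X$, $G_Z$ and $G_0$ contains a circuit, then there is a non empty
set $K'\subset U_i$ such that the first layer around $K'$ contains no flank.
\end{lemme}
\begin{proof}
For a circuit of $G_0$, let $K'$ be its vertex set. Consider a cell through
$q\in K'$. If it has level $i$, it contains the bare part of its own type
through $q$. If not, it avoids $L_{i-1}$, so by orthogonality it contains the
bare part of the opposite type. Hence no cell meets $K'$ exactly once, and by
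Lemma \ref{lem:corner}(b) the first layer around $K'$ has no corner.

Now take a circuit of $G_Z$, with edges $q_1,\dots,q_j$. The lower qubits
$v_1,\dots,v_j$ of the cells $V_{q_1},\dots,V_{q_j}$ are distinct by Lemma
\ref{lem:blunt}. We have $j\geq3$, since otherwise $V_{q_1}+V_{q_2}$ would be a
cell of level $i$ with two corners in its upper part. Let $K'$ be the union of
these $j$ cells. The only non empty subsets of $K'$ of weight at most $2$ which
are orthogonal to all of them are the pairs $\{v_l,q_l\}$. No $X$--cell
contains such a pair, as $q_l$ is a $Z$--corner. So every $X$--cell meeting
$K'$ has at least three qubits in $K'$. By Lemma \ref{lem:corner}(b) and (c),
the first layer around $K'$ has no $X$--corner and no $Z$--flank.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Prop.~\ref{prop:few}]
A step has length at most $6$, and a qubit within distance $r$ of $o$ is within
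$r$ steps of $o$. We only use a number of layers bounded in terms of $\lambda$,
and we take $r_0$ large enough to cover them.

Take $K=\{o\}$, so that $h_1$ and $f_2$ are $O(1)$. By Lemmas \ref{lem:flank}
and \ref{lem:layer}, we have $|\EE|=O(1)$ and $\e_i\geq-O(1)$ for all $i\geq2$.
For any integer $r\geq1$, Lemma \ref{lem:rank}(1) gives $f_{r+1}=O(r)$, and
then
\[
\e_{r+1}+\dots+\e_{2r}\leq f_{r+1}=O(r).
\]
So $\beta=O(1)$ for some $i\in\llbracket r+1,2r\rrbracket$. If the three graphs
of this layer are forests, Lemma \ref{lem:forest} bounds the number of singular
qubits within distance $r$ of $o$ by an absolute constant $c_1\geq1$. We fix
$r>\lambda c_1$, and this case is settled.

Otherwise, we start again from the set $K'\subset U_{2r}$ of Lemma
\ref{lem:ring}, whose size is bounded in terms of $\lambda$. For the layers
around $K'$ we have $h_i=0$ for all $i$. Hence $\e_i\geq0$ and $f_i\leq f_2$
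for all $i\geq2$. By Lemma \ref{lem:rank}(2) and (3), the number of singular
qubits in $U_{i-1}$ is at most $8|L_i|=O(f_2)$. It is thus bounded by a number
$c_2\geq1$ which depends on $\lambda$ but not on $i$. Since $o$ is within $2r$
steps of $K'$, any fixed radius $r'>\lambda c_2$ has the required property.
\end{proof}

\section{Parameters}

\subsection{Extraction of a graph code}

We call \emph{graph code of width $w$} a CSS code whose $X$--stabilizers are
spanned by sets of weight at most $w$, and whose $Z$--stabilizers are spanned
by a family covering each qubit at most twice.

In a presentation, let $A$ be the set of qubits lying in at least three
$Z$--checks. We link two $X$--checks when they share a qubit of $A$, and we
call \emph{clusters} the connected components of this relation.

\begin{prop}\label{prop:cluster}
There are absolute constants $\tau$ and $b$ such that, if $d\geq5\cdot6^\tau$,
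every cluster of $\PP_\tau$ has at most $b$ checks.
\end{prop}
\begin{proof}
Let $\lambda$ be an absolute constant to be chosen below, and let $r_0$ be
given by Prop.~\ref{prop:few}. Let $S$ be an $X$--check of $\PP_\tau$. For each
$t<\tau$, choose a qubit $o_t$ in an ancestor of $S$ in $\PP_t$.

Suppose that a move of $\PP_t$ has its site within distance $r_0+20$ of $o_t$.
By maximality, the next round performs a move within distance $r_0+40$ of
$o_t$. So some check at distance $O(r_0)$ gets lighter or is discarded. By
Prop.~\ref{prop:rounds}(2), it descends from a check of $\PP_0$ at distance
$O(r_0)$ from the ancestors of $S$. The number of these checks is bounded in
terms of $r_0$, and the descendant of each of them gets lighter or is discarded
at most four times. Hence, for $\tau$ large enough in terms of $r_0$, there is
a time $t<\tau$ at which no move has its site within distance $r_0+20$ of
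$o:=o_t$. By Prop.~\ref{prop:reduced}(1), we may apply Prop.~\ref{prop:few} to
$o$ in $\PP_t$.

Suppose that the cluster of $S$ has at least $j\geq2$ checks. Choose $j$ of
them forming a connected family which contains $S$. Their ancestors in $\PP_t$
are distinct and at distance $O(j)$ from $o$. Each of the $j$ checks shares a
qubit of $A$ with another one, so these two are adjacent to the same three
$Z$--checks. If one of these five checks has several ancestors in $\PP_t$, we
apply Prop.~\ref{prop:rounds}(3). If not, their ancestors are adjacent in the
same way, and we apply Prop.~\ref{prop:reduced}(2). In both cases, a singular
qubit of $\PP_t$ lies at distance $O(1)$ from the ancestors.

So there is an absolute constant $c\geq1$, independent of $\lambda$, such that
at least $j/c$ singular qubits lie within distance $cj$ of $o$, provided that
$cj\leq r_0$. We take $\lambda=2c^2$. If $r$ is given by Prop.~\ref{prop:few},
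then $j=\lfloor r/c\rfloor$ leads to a contradiction. The cluster therefore has
fewer than $r_0$ checks.
\end{proof}

\begin{theo}\label{th:graph}
There are absolute constants $w$, $d_0$ and $\delta>0$ with the following
property. For every CSS code of weight four with $d\geq d_0$, there is a graph
code of width $w$ with length at most $n$, dimension $k$, and distances at
least $\delta d_X$ and $\delta d_Z$.
\end{theo}
\begin{proof}
At the cost of a factor $6^\tau$ in the distances, we may work with
$\PP_\tau$. We may also assume that its minimum distance exceeds $4b$. Define a
code on $Q\setminus A$ as follows. Its $Z$--stabilizers are spanned by the
traces of the $Z$--checks, and its $X$--stabilizers are the former ones which
avoid $A$. Each qubit of $A$ belongs to a single cluster. So a sum of
$X$--checks avoids $A$ only if its share in each cluster does, and we get a
graph code of width $4b$. Its non trivial $X$--cycles are non trivial
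$X$--cycles of $\PP_\tau$.

Let $z$ be a $Z$--cycle of the new code. The scalar product with $z$ vanishes
on those combinations of the checks of a cluster which avoid $A$. On the checks
of this cluster, it therefore coincides with the scalar product with some set
of qubits of $A$ belonging to the cluster. This set has weight at most $4b$,
and we take it empty if $z$ misses the cluster. Adding these sets to $z$ gives
a $Z$--cycle of $\PP_\tau$ with trace $z$ and weight $O(|z|)$. It is non
trivial if $z$ is.

Conversely, a $Z$--cycle of $\PP_\tau$ with trivial trace is, up to a
stabilizer, contained in $A$. It then splits along the clusters into cycles of
weight at most $4b$, so it is trivial. Hence the dimension is still $k$.
\end{proof}

\subsection{Minimum distance}

Consider a graph code of width $w$, with $d>\max(w,8)$. Its graph has one
vertex for each member of the spanning family of $Z$--stabilizers, and one
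extra vertex. Each qubit is an edge between the members containing it, missing
ends being attached to the extra vertex. The $X$--cycles are the cycles of this
graph, and the $Z$--stabilizers are its cuts. Since $d>w$, the
$X$--stabilizers are spanned by circuits of length at most $w$, which we call
\emph{faces}.

A circuit is \emph{geodesic} if the distance between any two of its vertices is
realized along it. Any other circuit is the sum of two shorter cycles. So every
cycle is a sum of geodesic circuits.

The next lemma is a discrete form of the classical estimate for the area of a
ball centered on a systole (\cite{Gr}; see \cite{Fe} and \cite{ABG} for related
uses).

\begin{lemme}\label{lem:ball}
Let $v$ be a vertex of a non trivial geodesic circuit $\gamma$, and let $E_j$
be the set of edges whose ends are at distances $j$ and $j+1$ from $v$. Then
$|E_j|\geq\min(d_Z,2j/w)$ for every $j\leq d_X/4$.
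\end{lemme}
\begin{proof}
The set $E_j$ is a cut, and it meets $\gamma$ in exactly two edges. Link two
edges of $E_j$ when they lie in a common face. Each connected component for
this relation meets every face evenly, so it is a $Z$--cycle. If the two edges
of $\gamma$ are in different components, these are non trivial and
$|E_j|\geq d_Z$. Otherwise the two edges are joined by a chain of at most
$|E_j|$ faces. Their inner ends are at distance $2j$, so $2j\leq w|E_j|$.
\end{proof}

The sets $E_j$ are disjoint. Summing over $j$ gives the following bound.

\begin{cor}\label{cor:distance}
$d_X\min(d_X,d_Z)=O(wn)$.
\end{cor}

\subsection{Dimension}

We combine Lemma \ref{lem:ball} with a covering argument in the spirit of
\cite{Gr} and with the greedy construction of spanners (\cite{ADDJS}).

\begin{prop}\label{prop:dimension}
$kd^2=O\big(wn\log^2(2k)\big)$.
\end{prop}
\begin{proof}
Set $g:=2\lceil\log_2k\rceil+4$ and $r:=\lfloor d/(5g)\rfloor$. If $r\leq1$,
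the claim follows from $k\leq n$, so assume $r\geq2$. Among the vertices of non
trivial geodesic circuits, choose a maximal set of \emph{centers} at pairwise
distances greater than $2r$. The balls of radius $r$ around them are disjoint,
and by Lemma \ref{lem:ball} each has at least $r(r-1)/w$ edges. So the number
$m$ of centers is at most $2wn/r^2$.

Form an auxiliary graph by joining the centers which are at distance at most
$4r+1$, and represent each of its edges by a shortest path. Any edge of a non
trivial geodesic circuit has both ends within distance $2r$ of a center. This
edge, shortest paths to these centers, and the path representing the auxiliary
edge between them, if they differ, add up to a cycle of weight at most
$8r+2<d$. This cycle is trivial. So the cycles of the auxiliary graph generate
all $X$--cycles modulo trivial ones.

An auxiliary circuit with at most $g$ edges is represented by a cycle of weight
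at most $g(4r+1)<d$, which is again trivial. So the cycles of a maximal
subgraph without such circuits still generate, and this subgraph has at least
$k$ edges. If $k\geq2m$, it would contain a subgraph of minimum degree at least
$3$, hence a circuit with at most $2\lceil\log_2m\rceil+1\leq g$ edges.
Therefore $k<2m\leq4wn/r^2$.
\end{proof}

\subsection{Summary}

\begin{theo}\label{th:main}
There is an absolute constant $C$ such that every CSS code of weight four with
$k\geq1$ satisfies
\[
d_Xd_Z\leq Cn\qquad\text{and}\qquad kd^2\leq Cn\log^2(2k).
\]
\end{theo}
\begin{proof}
If $d$ is below any given constant, both bounds follow from
$k,d_X,d_Z\leq n$. Otherwise, up to exchanging $X$ and $Z$, we may assume
$d_X\geq d_Z$. We then apply Cor.~\ref{cor:distance} and
Prop.~\ref{prop:dimension} to the graph code of Theorem \ref{th:graph}.
\end{proof}

There are CSS codes with rows and columns of bounded weight for which $k$ and
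$d$ are linear in $n$ (\cite{PK},\cite{LZ}). Any such family can be turned into
one whose checks have weight at most $5$, at the cost of constant factors in
the length and the distance (\cite{Ha}). Together with toric codes, this gives
the following.

\begin{cor}
The largest minimum distance of a CSS code of length at most $n$ with checks of
weight at most $w$ is $\Theta(\sqrt n)$ for $w=4$, and $\Theta(n)$ for every
$w\geq5$.
\end{cor}

\begin{question}
Direct sums of toric codes have $kd^2=n$, so the second bound of Theorem
\ref{th:main} is optimal up to its logarithmic factor. Can this factor be
removed? Prop.~\ref{prop:dimension} also applies to hyperbolic surface codes,
for which it is needed, so the weight would have to be used a second time.
\end{question}

\begin{question}
Does Theorem \ref{th:main} hold for stabilizer codes of weight four which are
not CSS? Our proof does not cover them. In such a code, three checks are enough
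to detect each error on a qubit twice, and the count of Lemma
\ref{lem:rank}(3) breaks down.
\end{question}

\appendix
\section{Technical proofs}

We prove here the two parts of Prop.~\ref{prop:reduced}. All the qubits we
consider are within distance $20$ of $q$. They satisfy \ref{R1} because
\ref{M1} does not apply. They satisfy \ref{R2} because an $X$--cell of weight
$2$ consists of two qubits with the same $Z$--checks, to which \ref{M2}
applies.

\begin{proof}[Proof of Prop.~\ref{prop:reduced}(1)]
Suppose that \ref{R3} fails. Up to mirror image, some $X$--cell $S$ contains
$q$ and $a$, and every $Z$--cell through $q$ contains $a$. In particular
$q\preceq a$, and any two $Z$--checks through $q$ meet exactly in $\{q,a\}$.
Moreover:
\begin{itemize}
\item[($*$)] a $Z$--cell containing $a$ but not $q$ meets each $Z$--check
through $q$ only in $a$.
\end{itemize}
Indeed, their sum would otherwise be a cell containing $q$ but not $a$.

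Since \ref{M2} does not apply, two $Z$--checks $Y,Y'$ contain $a$ but not $q$.
Since \ref{M3} does not apply, some $X$--check $T$ contains $a$ but not $q$. It
has a second common qubit with each $Z$--check through $a$. These qubits are
distinct for distinct checks through $q$, and by ($*$) they differ from those
used for $Y$ and $Y'$. So $q$ lies in exactly two $Z$--checks $V,V'$, and
\[
T=\{a,b,c,c'\},\qquad c\in V,\quad c'\in V',\quad b\notin V\cup V',
\]
where $b$ lies in every $Z$--check containing $a$ but not $q$. Any two of these
checks meet exactly in $\{a,b\}$, so $b$ does not depend on $T$. Thus every
$X$--check through $a$ contains $q$ or $b$. Note also that $T$ is adjacent to
five checks, namely $V$, $V'$, $Y$, $Y'$ and a second $Z$--check through $c$.

We claim that some $X$--cell contains $q$ and $a$ but not $b$. If $b\notin S$
there is nothing to prove. Otherwise $S=\{q,a,b,e\}$ has weight $4$, since
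\ref{M4} does not apply. As $\{a,b\}$ is not a $Z$--cycle, some $X$--check $S'$
contains exactly one of $a,b$. If it contains $a$, it contains $q$ and the
claim holds. So assume $b\in S'$ and $a\notin S'$.

A $Z$--check through $a$ meets $\{q,a,b\}$ twice, so it avoids $e$. Let $R,R'$
be two $Z$--checks through $e$. They avoid $a$, hence $q$, so they contain $b$.
Each of them then contains $c$ or $c'$, since it meets $T$ evenly. If $R$
shared a second qubit with $Y$, the cell $R+Y$ would contradict ($*$). The same
holds with $R'$ or $Y'$. So the four sets
\[
Y\setminus\{a,b\},\quad Y'\setminus\{a,b\},\quad R\setminus\{b,e\},\quad
R'\setminus\{b,e\}
\]
are disjoint. If $e\notin S'$, then $S'$ meets all of them and contains $b$,
which is impossible. So $S\cap S'=\{b,e\}$, and the cell $S+S'$ proves the
claim.

The cell of the claim has a second common qubit with each $Z$--check containing
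$a$ but not $q$, and these qubits are distinct. So $Y$ and $Y'$ are the only
such checks, and the cell is $\{q,a,u,u'\}$ with $u\in Y\setminus Y'$ and
$u'\in Y'\setminus Y$. Then \ref{M5} applies, a contradiction.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:reduced}(2)]
Let $S,S'$ be the two $X$--checks, and suppose that none of the five checks
contains a singular qubit. Their qubits then lie in exactly two checks of each
type. By \ref{R2}, two checks of the same type share at most one of these
qubits.

Suppose that $S$ and $S'$ are disjoint. Each of the three $Z$--checks consists
of two qubits of $S$ and two qubits of $S'$. Among three distinct two-element
subsets of a set of at most four elements, at most one pair is disjoint. So two
of the $Z$--checks meet both in $S$ and in $S'$, which is impossible.

Hence $S\cap S'$ is a single qubit $g$. One of the three $Z$--checks avoids
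$g$. Write it $V=\{a,b,c,e\}$, with $a,c\in S$ and $b,e\in S'$. The second
$X$--check $S''$ through $a$ avoids $c$, so it contains exactly one of $b,e$,
say $b$. The $X$--checks through $g$, $a$ and $b$ are respectively $\{S,S'\}$,
$\{S,S''\}$ and $\{S',S''\}$. So $\{g,a,b\}$ is a $Z$--cell.

The two $Z$--checks through $g$ contain distinct second qubits of $S$, so one
of them contains $a$ or $c$. Likewise one of them contains $b$ or $e$. It
cannot be the same one, as it would share two qubits with $V$. So both meet
$V$, and \ref{M6} applies with site $g$, a contradiction.
\end{proof}

\end{document}
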